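# Sharp Density Threshold for Representation Learning with Quantum Signal Processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Training a deep quantum signal processing (QSP) circuit from random phases changes its tangent kernel at leading order. Wang and Liu showed that the outputs nevertheless follow independent, integrable scalar equations, provided that the number of samples $n$ grows slightly more slowly than the cube root of the depth $d$. We find the exact range of this description. On an equally spaced angular grid, and for every choice of targets, the mean distance between the true and the scalar dynamics on a fixed training window is of order $\min(n/\sqrt d,1)$. The scalar law therefore holds if and only if $n=o(\sqrt d)$, and it then holds uniformly over all training times. The upper bound extends to irregular separated inputs and to the whole kernel matrix. Within a polylogarithmic factor of the threshold, we also prove that training converges to phases that fit the data exactly. The proofs rest on a large sieve inequality for the rotation axes of the circuit and on its stability under displacements of the phases.

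## Introduction

A model learns a representation when training alters the gradients through which it compares data. The Gram matrix of these gradients is the neural tangent kernel. It is nearly constant in wide or lazy networks [1,2], and the quantum neural tangent kernel (QNTK) plays the same role for variational circuits [3]. Less is known when the kernel moves, and convergence proofs then often assume that the kernel or Jacobian stays nondegenerate [4,5].

Quantum signal processing [6], which is also a single-qubit data re-uploading model [7], offers a setting in which this motion can be followed. Optimization from a structured start has been analyzed for symmetric phases [8]. For general single-qubit gates and densely sampled targets, Poppel *et al.* report that random starts often stall, and they relate this to the QSP branch of the circuit [9].

The closest work is that of Wang and Liu [10]. They proved that gradient flow from uniformly random phases decouples into one scalar equation per sample when $n^{3/2}(1+\log n)/\sqrt d\to0$. Their result concerns equally spaced angles and finite training windows. Their simulations suggest that the error depends only on the density $n/\sqrt d$, which leaves open the range between roughly $d^{1/3}$ and $d^{1/2}$ samples.

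We close this gap from both sides, with no logarithmic loss, and determine the order of the error. We take the frame representation, the phase budget, and the Grönwall reduction from Ref. [10]. What is new is a collective estimate on all inputs at once, which replaces the bounds on individual pairs.

## QSP and its scalar closure

The circuit and its output are

$$
U(x,\boldsymbol\phi)=e^{i\phi_0Z}\prod_{j=1}^d\big[W(x)e^{i\phi_jZ}\big],\qquad g(x,\boldsymbol\phi)=\operatorname{Re}\langle0|U(x,\boldsymbol\phi)|0\rangle ,\tag{1}
$$

with $W(\cos\theta)=e^{i\theta X}$. The $M=d+1$ phases start independent and uniform on $[0,2\pi)$. For inputs $x_a=\cos\theta_a$, $a=0,\dots,n-1$, and deterministic targets $f_a\in[-1,1]$, put $g_a=g(x_a,\boldsymbol\phi)$, $e_a=g_a-f_a$, and $L=(2n)^{-1}\sum_ae_a^2$. Training is the flow $\dot{\boldsymbol\phi}=-\nabla L$, and the QNTK is $K_{ab}=\nabla g_a\cdot\nabla g_b$.

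Primes denote derivatives in the rescaled time $\tau=Mt/(3n)$. The scalar flow and the closure error are

$$
\bar g_a'=-(1-\bar g_a^2)(\bar g_a-f_a),\qquad \bar g_a(0)=g_a(0),\tag{2}
$$

$$
\epsilon_T=\sup_{0\le\tau\le T}\|g(\tau)-\bar g(\tau)\|_2 .\tag{3}
$$

Norms over the data are normalized throughout: $\|y\|_k=(n^{-1}\sum_a|y_a|^k)^{1/k}$, for scalar or vector entries. We write $\|A\|_{k\to l}$ for the induced matrix norms.

We call the inputs $\Delta$-separated if $\theta_0\ge\Delta/2$, $\theta_{a+1}-\theta_a\ge\Delta$, and $\theta_{n-1}\le\pi/2-\Delta/2$. Their density is

$$
w=\frac{\pi}{2\Delta\sqrt M}.\tag{4}
$$

The midpoint grid $\theta_a=(a+\tfrac12)\pi/(2n)$ has $\Delta=\pi/(2n)$ and $w=n/\sqrt M$. Below, $C$, $c$, and $M_0$ are positive absolute constants.

## Collective geometry of the random circuit

At input $a$, the $j$th phase rotates the whole circuit about a unit axis $\mathbf n_{aj}\in\mathbb R^3$ (End Matter). For an interval $I$ of layers, define a symmetric $3n\times3n$ matrix by the blocks

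$$
B_{ab}(I)=\frac1M\sum_{j\in I}\big(3\,\mathbf n_{aj}\mathbf n_{bj}^{\mathsf T}-\delta_{ab}\mathbb 1\big),\tag{5}
$$

and let $B$ denote the sum over all layers. If $B$ vanished, Eq. (2) would be exact.

At initialization, an off-diagonal block $B_{ab}$ has size at most of order $w/|a-b|$. Adding these sizes costs a factor $\log n$. We show that cancellations remove it: on an interval of $\ell$ layers,

$$
\mathbb E\|B(I)\|_{\infty\to2}\le Cw\sqrt{\ell/M}.\tag{6}
$$

Thus the axis chains of separated inputs are almost orthogonal as a family. This is a random, noncommutative analogue of the large sieve for exponentials with separated frequencies [11].

The estimate also survives a change of the phases. There is a random variable $\zeta$, fixed by the initialization and satisfying $\mathbb E\zeta^{40}\le Cw^{40}$, such that $\|B(\boldsymbol\phi)\|_{\infty\to2}\le\zeta$ and

$$
\|B(\boldsymbol\phi+\boldsymbol\delta)-B(\boldsymbol\phi)\|_{\infty\to2}\le C\zeta\Big[(1+\zeta)\frac{M|\boldsymbol\delta|^2}{n}\Big]^{\nu},\qquad \nu=\frac{19}{42},\tag{7}
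$$

for all $\boldsymbol\delta\in\mathbb R^M$ simultaneously. The displacement may depend on the initial phases in any way.

## Provable representation learning up to the critical density

***Closure theorem.—*** For all $n$, $M$, and $T$, all $\Delta$-separated inputs, and all targets,

$$
\mathbb E\,\epsilon_T\le Ce^{4T}\min(w,1).\tag{8}
$$

If $w\le1$, the whole evolving kernel obeys

$$
\mathbb E\sup_{\tau\le T}\Big\|\frac{3K(\tau)}M-\operatorname{diag}\big(1-g_a(\tau)^2\big)\Big\|_{\infty\to2}\le C\sqrt{1+T}\;w.\tag{9}
$$

Moreover, $\mathbb E\,\epsilon_\infty\to0$ as $w\to0$, uniformly in all other parameters.

Averaging over sign vectors gives $n^{-1}\sum_{a,b}A_{ab}^2\le\|A\|_{\infty\to2}^2$, so Eq. (9) contains the diagonal kernel closure of Ref. [10].

The proof is in the Supplemental Material, and its mechanism is as follows. (i) Gradient flow displaces the phases by at most $\sqrt{6n\tau/M}$. Spent entirely on one input, this budget could rotate its axes by an angle of order $\sqrt n$, which is the factor lost in Ref. [10]. (ii) By almost orthogonality, one displacement cannot act strongly on many inputs. A typical input sees a rotation of order one, which varies along the circuit more regularly than a random walk. (iii) Such a rotation cannot undo the oscillations in Eq. (5), and its effects at different dyadic scales form a convergent series.

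Step (iii) adapts Young integration [12]. Related estimates have been used for residual networks [13], and Gassiat and Suciu treat training as a regular translation of a rough initial control [14]. Here the state space grows with $n$, and the estimates must be uniform in that growth.

At a slightly lower density we can control every input for all time.

***Interpolation theorem.—*** Let $M\ge3$, and let the inputs be $\Delta$-separated with $w(\log M)^{5/2}\le c$. With probability at least $1-1/M$, the phases converge as $\tau\to\infty$, the loss tends to zero, and

$$
\sup_{\tau\ge0}\max_a\sum_b\Big|\frac{3K_{ab}(\tau)}M-\delta_{ab}\big(1-g_a(\tau)^2\big)\Big|\le Cw(\log M)^{3/2}.\tag{10}
$$

If $\max_a|f_a|<1$, the loss eventually decays exponentially.

## Breakdown of the closure at higher density

The linear dependence on $w$ in Eq. (8) cannot be improved for any choice of targets.

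***Converse theorem.—*** On the midpoint grid, for $n\ge2$, $M\ge M_0$, and all targets,

$$
\mathbb E\,\epsilon_T\ge c\min(T,1)\min(w,1).\tag{11}
$$

Since $\epsilon_T\le2$, convergence in probability is equivalent to convergence in mean. The closure and converse theorems therefore give the threshold. On the midpoint grid, as $d\to\infty$, for every $T\in(0,\infty]$ and every sequence of targets,

$$
\epsilon_T\xrightarrow{\ \mathrm{Prob.}\ }0\quad\Longleftrightarrow\quad n=o(\sqrt d).\tag{12}
$$

The lower bound has two sources. At small $w$, neighboring inputs exert fluctuating forces of size $w$ on one another, and these do not cancel. At larger $w$, their outputs are correlated, and the force has a coherent component. Equation (7) shows that either force persists long enough to move the outputs.

## Discussion and outlook

Below the density threshold, a random QSP circuit learns $o(\sqrt d)$ separated samples as if each had a circuit of its own. Each diagonal kernel entry follows its output and so changes at leading order. At any fixed positive density, the coupling between samples remains visible in the trajectory.

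Equation (7) does not refer to the loss or the optimizer. It applies to any method that stays within distance $O(\sqrt{n/M})$ of the initialization. Two questions remain open. We do not know whether the logarithms in the interpolation theorem can be removed. Nor do we construct the coupled limit at fixed $w>0$ asked for in Ref. [10]; the converse theorem shows only that such a limit cannot be the scalar flow.

## End Matter

***Frame representation.—*** Following Ref. [10], write $U_a=g_a\mathbb 1+i\mathbf c_a\cdot\boldsymbol\sigma$, so that $|\mathbf c_a|^2=1-g_a^2$. Let $U_{a,\le j}$ be the circuit truncated after the $j$th phase, and define the axis by $U_{a,\le j}ZU_{a,\le j}^\dagger=\mathbf n_{aj}\cdot\boldsymbol\sigma$. Then $\partial_{\phi_j}U_a=i(\mathbf n_{aj}\cdot\boldsymbol\sigma)U_a$ and $\partial_{\phi_j}g_a=-\mathbf n_{aj}\cdot\mathbf c_a$. Hence

$$
\frac{3K_{ab}}M=\delta_{ab}(1-g_a^2)+\mathbf c_a^{\mathsf T}B_{ab}\mathbf c_b.\tag{13}
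$$

***Dynamics.—*** Put $\mathbf v_a=e_a\mathbf c_a$, so that $|\mathbf v_a|\le2$. The flow is $\phi_j'=(3/M)\sum_b\mathbf n_{bj}\cdot\mathbf v_b$. For an interval of $\ell$ layers, this gives

$$
\sum_{j\in I}\phi_j'\,\mathbf n_{aj}=\frac\ell M\mathbf v_a+\big(B(I)\mathbf v\big)_a.\tag{14}
$$

Taking all layers, we obtain

$$
g_a'=F_a(g_a)-\rho_a,\qquad F_a(u)=-(1-u^2)(u-f_a),\qquad\rho_a=\mathbf c_a\cdot(B\mathbf v)_a.\tag{15}
$$

On $[-1,1]$, which contains both the true and the scalar trajectories, $F_a$ is $4$-Lipschitz.

***Phase budget.—*** Since $|\boldsymbol\phi'|^2=-(3n/M)L'$ and $L\le2$, the Cauchy–Schwarz inequality gives

$$
\frac Mn\,|\boldsymbol\phi(\tau)-\boldsymbol\phi(0)|^2\le6\tau.\tag{16}
$$

---

# Supplemental Material

## Conventions

The symbols $|\cdot|$, $\|\cdot\|$, and $\|\cdot\|_{\mathrm F}$ denote the Euclidean, operator, and Frobenius norms. The norm $\|\cdot\|_{L^k}$ is a moment over the initial phases, and $\mathcal F_j$ is the $\sigma$-algebra generated by $\phi_0,\dots,\phi_{j-1}$. Constants may change between lines, and a subscript marks a dependence.

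Put $q_a=\cos2\theta_a$, $s_a=\sin2\theta_a$, and $D_{ab}=|a-b|\Delta\le\pi/2$. Separation implies

$$
\sin(\theta_a+\theta_b)\ge|\sin(\theta_a-\theta_b)|\ge\tfrac2\pi D_{ab},\qquad s_a\ge\tfrac2\pi\Delta.\tag{S1}
$$

We fix the exponents $p=40$, $r=40/21$, and $r'=40/19$, which satisfy $1/r+1/r'=1$ and $1/p+1/r'=1/2$. For block matrices, define

$$
\mathcal N(A)=\|A\|_{\infty\to p}+\|A\|_{r'\to2}.
$$

The normalized norms increase with the exponent, so $\|A\|_{\infty\to2}\le\mathcal N(A)$.

## S1. Martingale form of the frame sums

***Frames.—*** Let $\mathcal W_a$ and $\mathcal Z_j$ be the Bloch rotations of $W(x_a)$ and $e^{i\phi_jZ}$. Then

$$
\mathcal W_a\hat x=\hat x,\qquad\mathcal W_a\hat y=q_a\hat y-s_a\hat z,\qquad\mathcal W_a\hat z=s_a\hat y+q_a\hat z.
$$

Set $P_{a0}=\mathbb 1$ and $P_{a,j+1}=P_{aj}\mathcal Z_j\mathcal W_a$. The axis $\mathbf n_{aj}=P_{aj}\hat z$ is $\mathcal F_j$-measurable. The unit vector $\mathbf u_{aj}=P_{aj}\mathcal Z_j\hat y$ is orthogonal to it and has zero conditional mean given $\mathcal F_j$. They satisfy $\mathbf n_{a,j+1}=q_a\mathbf n_{aj}+s_a\mathbf u_{aj}$.

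***Transfer matrix.—*** Let $Q=\hat z\hat z^{\mathsf T}$ and $Q^\perp=\mathbb 1-Q$. The map $A\mapsto\mathbb E[\mathcal Z_j\mathcal W_aA\mathcal W_b^{\mathsf T}\mathcal Z_j^{\mathsf T}]$ acts on the matrices that commute with rotations about $\hat z$. In the orthonormal basis $Q$, $Q^\perp/\sqrt2$, $(\hat x\hat y^{\mathsf T}-\hat y\hat x^{\mathsf T})/\sqrt2$, labeled $0,1,2$, it equals

$$
T_{ab}\oplus\frac{q_a+q_b}2,\qquad T_{ab}=\begin{pmatrix}q_aq_b&s_as_b/\sqrt2\\ s_as_b/\sqrt2&(1+q_aq_b)/2\end{pmatrix}.\tag{S2}
$$

The block $T_{ab}$ appears in Ref. [10]. We use it to split the frame sums into a martingale and a boundary term, in the manner of Gordin [15].

***Lemma 1.—*** Let $I$ be an interval of $\ell$ layers, and let $a\ne b$. All sums below run over $j\in I$.

(i) With $h_{ab}=s_b/(q_a-q_b)$,

$$
\sum_j\mathbf n_{aj}\mathbf n_{bj}^{\mathsf T}=N_{ab}+N_{ba}^{\mathsf T}+\Gamma_{ab},\qquad N_{ab}=h_{ab}\sum_j\mathbf n_{aj}\mathbf u_{bj}^{\mathsf T},\tag{S3}
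$$

where $|h_{ab}|\le C/D_{ab}$ and $\|\Gamma_{ab}\|\le C/D_{ab}^2$.

(ii) Each of $N_{ab}$ and $\sum_j\mathbf n_{aj}\mathbf n_{bj}^{\mathsf T}$ has norm above $\lambda\sqrt\ell/D_{ab}$ with probability at most $Ce^{-c\lambda^2}$. The same holds for $\sum_j(\mathbf n_{aj}\mathbf n_{aj}^{\mathsf T}-\mathbb 1/3)$, with $s_a$ in place of $D_{ab}$.

(iii) $\mathbb E\|\sum_j\mathbf u_{aj}\mathbf u_{bj}^{\mathsf T}\|_{\mathrm F}^2\le C\ell/D_{ab}^2$.

*Proof.* (i) Put

$$
\alpha=\frac{1-q_aq_b}{(q_a-q_b)^2},\qquad\beta=\frac{s_as_b}{(q_a-q_b)^2},\qquad A=\alpha Q+\beta Q^\perp .
$$

Trigonometric identities give

$$
0\le\beta\le\alpha=\tfrac14\big[\csc^2(\theta_a-\theta_b)+\csc^2(\theta_a+\theta_b)\big],\qquad|h_{ab}|+|h_{ba}|=|\cot(\theta_a-\theta_b)|.\tag{S4}
$$

Using $s_a^2=1-q_a^2$ and $s_b^2=1-q_b^2$, one checks entry by entry that

$$
\mathcal W_aA\mathcal W_b^{\mathsf T}=A-Q+h_{ab}\hat z\hat y^{\mathsf T}+h_{ba}\hat y\hat z^{\mathsf T}.
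$$

Multiply on the left by $P_{aj}\mathcal Z_j$ and on the right by $(P_{bj}\mathcal Z_j)^{\mathsf T}$. Since $A$ and $Q$ commute with $\mathcal Z_j$,

$$
P_{a,j+1}AP_{b,j+1}^{\mathsf T}-P_{aj}AP_{bj}^{\mathsf T}=-\mathbf n_{aj}\mathbf n_{bj}^{\mathsf T}+h_{ab}\mathbf n_{aj}\mathbf u_{bj}^{\mathsf T}+h_{ba}\mathbf u_{aj}\mathbf n_{bj}^{\mathsf T}.
$$

Summing gives Eq. (S3) with $\|\Gamma_{ab}\|\le2\alpha$. Equations (S1) and (S4) give the bounds.

(ii) Azuma's inequality applies to each entry of $N_{ab}$. If $\ell D_{ab}^2\ge1$, then $\|\Gamma_{ab}\|\le C\sqrt\ell/D_{ab}$. Otherwise the trivial bound $\ell\le\sqrt\ell/D_{ab}$ suffices for the frame sum.

For the diagonal, let $A_j=\mathbf n_{aj}\mathbf n_{aj}^{\mathsf T}-\mathbb 1/3$. The recursion for $\mathbf n_{a,j+1}$ gives $\|A_{j+1}-A_j\|\le Cs_a$ and $\mathbb E[A_{j+1}-A_j\mid\mathcal F_j]=-\frac32s_a^2A_j$. Thus $\sum_jA_j$ is a martingale with increments $O(1/s_a)$, plus a boundary term $O(1/s_a^2)$. The same argument applies.

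(iii) Let $\Phi_k=P_{ak}(\beta Q+\alpha Q^\perp)P_{bk}^{\mathsf T}$. By Eq. (S2),

$$
\mathbb E[\Phi_k-\Phi_{k+1}\mid\mathcal F_k]=\tfrac12P_{ak}Q^\perp P_{bk}^{\mathsf T}=\mathbb E[\mathbf u_{ak}\mathbf u_{bk}^{\mathsf T}\mid\mathcal F_k].
$$

The conditional mean of $\sum_{k\in I,\,k>j}\mathbf u_{ak}\mathbf u_{bk}^{\mathsf T}$ given $\mathcal F_{j+1}$ therefore telescopes and has norm at most $2\alpha$. Expanding the square bounds the required moment by $\ell(1+4\alpha)$. ∎

## S2. Large sieve for the axes

***Proposition 2.—*** For every interval $I$ of $\ell$ layers,

$$
\|\mathcal N(B(I))\|_{L^p}\le Cw\sqrt{\ell/M}.\tag{S5}
$$

If $\ell\Delta^2\ge1$ and $m$ is a power of two, the part of $B(I)$ with $|a-b|\ge m$ obeys this bound with an additional factor $m^{-c}$.

We use the noncommutative Burkholder–Gundy inequality [16] at exponent four. For bounded matrix martingale differences $y_j$ with sum $y$, it states that

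$$
\mathbb E\operatorname{tr}(yy^{\mathsf T})^2\le C\,\mathbb E\Big\|\sum_jy_jy_j^{\mathsf T}\Big\|_{\mathrm F}^2+C\,\mathbb E\Big\|\sum_jy_j^{\mathsf T}y_j\Big\|_{\mathrm F}^2,\tag{S6}
$$

with $C$ independent of the dimensions.

*Proof.* We bound $MB(I)/3$ by $C\eta$, where $\eta=\sqrt\ell/\Delta$. Let $m_*$ be the least power of two with $m_*\ge\max\{1,1/(\Delta\sqrt\ell)\}$.

***Diagonal, near, and boundary terms.—*** For block-diagonal $A$, Hölder's inequality gives $\mathcal N(A)\le2(n^{-1}\sum_a\|A_{aa}\|^p)^{1/p}$. By Lemma 1(ii) and Eq. (S1), the diagonal contributes at most $C\eta$.

By Schur's test, $\mathcal N(A)$ is at most twice the largest row or column sum of block norms. The blocks with $0<|a-b|<m_*$ are absent if $m_*=1$, and otherwise contribute at most $Cm_*\ell\le C\eta$. For $m\ge m_*$, the terms $\Gamma_{ab}$ with $|a-b|\ge m$ contribute at most $C/(m\Delta^2)\le C\eta\,m_*/m$.

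***One band.—*** It remains to bound $N$ and $N^{\mathsf T}$ for $|a-b|\ge m_*$. We treat $N$; exchanging $\mathbf n$ and $\mathbf u$ treats $N^{\mathsf T}$. For a power of two $m$ with $m_*\le m<n$, let $N^{(m)}$ retain the blocks with $m\le|a-b|<2m$, and truncate $h_{ab}$ in the same way.

Divide the rows into at most $2n/m$ groups $S$, each of at most $m$ consecutive inputs. The submatrix $N_S$ with rows in $S$ has its nonzero columns in the set $S^*$ of inputs at index distance less than $2m$ from $S$. Here $|S^*|\le5m$, and each input belongs to at most five sets $S^*$. Put

$$
\omega_S=\|N_S\|,\qquad R_a=\sum_b\|N_{ab}^{(m)}\|.
$$

Every block has $L^k$ norm at most $C_k\eta/m$. The triangle inequality and $\omega_S\le\|N_S\|_{\mathrm F}$ then give

$$
\|R_a\|_{L^k}+\|\omega_S\|_{L^k}\le C_k\eta\qquad(k\ge2).\tag{S7}
$$

***Cancellation within a band.—*** The martingale differences $y_j$ of $N_S$ satisfy

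$$
(y_jy_j^{\mathsf T})_{aa'}=\Big(\sum_bh_{ab}h_{a'b}\Big)\mathbf n_{aj}\mathbf n_{a'j}^{\mathsf T},\qquad(y_j^{\mathsf T}y_j)_{bb'}=\Big(\sum_{a\in S}h_{ab}h_{ab'}\Big)\mathbf u_{bj}\mathbf u_{b'j}^{\mathsf T}.
$$

Both scalar prefactors are at most $C/(m\Delta^2)$ in absolute value. Equation (S6) and Lemma 1(ii,iii) give

$$
\mathbb E\omega_S^4\le\frac C{m^2\Delta^4}\,m\Big(m_*\ell^2+\sum_{k\ge m_*}\frac\ell{k^2\Delta^2}\Big)\le C\eta^4\frac{m_*}m.
$$

Combining this with Eq. (S7), we find

$$
\mathbb E\omega_S^p\le(\mathbb E\omega_S^4)^{1/2}(\mathbb E\omega_S^{2p-4})^{1/2}\le C\eta^p(m_*/m)^{1/2}.
$$

***Summation.—*** We have $\|N^{(m)}y\|_2^2\le n^{-1}\sum_S\omega_S^2\sum_{b\in S^*}|y_b|^2$. Hölder's inequality with exponents $p/2$ and $r'/2$ gives

$$
\mathbb E\|N^{(m)}\|_{r'\to2}^p\le\frac{Cm}n\sum_S\mathbb E\omega_S^p\le C\eta^p(m_*/m)^{1/2}.
$$

If $\|y\|_\infty\le1$, then $|(N^{(m)}y)_a|\le R_a$, so

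$$
\|N^{(m)}y\|_p^p\le\|N^{(m)}\|_{r'\to2}\Big(\frac1n\sum_aR_a^{2p-2}\Big)^{1/2}.
$$

By Cauchy–Schwarz and Eq. (S7), the right side has mean at most $C\eta^p(m_*/m)^{1/(2p)}$. Thus $\|\mathcal N(N^{(m)})\|_{L^p}\le C\eta(m_*/m)^c$, which is summable over the bands. When $\ell\Delta^2\ge1$ we have $m_*=1$, and summing only the tail proves the second assertion. ∎

## S3. Closure theorem

Pad the circuit with idle layers, which affect no sum or product, until the number of layers is the next power of two. Let $\mathcal D_k$ be its partition into $2^k$ equal intervals. Each contains at most $2^{1-k}M$ actual layers. Write $I^-$ and $I^+$ for the left and right halves of $I$, and $I_0$ for the whole circuit. Define

$$
\zeta=\max_k\max_{I\in\mathcal D_k}2^{9k/20}\mathcal N(B(I)).
$$

Proposition 2 gives

$$
\mathbb E\zeta^{40}\le Cw^{40}\sum_k2^{k+18k-20k}\le Cw^{40}.\tag{S8}
$$

The first three steps are deterministic. Fix any $\boldsymbol\delta\in\mathbb R^M$ and put $\varrho^2=(1+\zeta)M|\boldsymbol\delta|^2/n$. Unless stated otherwise, the axes and $B(I)$ are evaluated at the initial phases.

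### S3.A. Proof, step 1: sharing the phase budget

Let $\mathbf z_a(I)=\sum_{j\in I}\delta_j\mathbf n_{aj}$, and let $\boldsymbol\delta_I$ be the restriction of $\boldsymbol\delta$ to $I$. For $I\in\mathcal D_k$ and $\|\mathbf y\|_{r'}\le1$, Cauchy–Schwarz in $j$ gives

$$
\Big(\frac1n\sum_a\mathbf y_a\cdot\mathbf z_a(I)\Big)^2\le\frac{|\boldsymbol\delta_I|^2}{n^2}\sum_{j\in I}\Big(\sum_a\mathbf y_a\cdot\mathbf n_{aj}\Big)^2\le\frac{M|\boldsymbol\delta_I|^2}{3n}\Big(\frac\ell M+\mathcal N(B(I))\Big).
$$

By duality, $\sum_{I\in\mathcal D_k}\|\mathbf z(I)\|_r^2\le\varrho^22^{-9k/20}$. Hölder's inequality over the $2^k$ intervals then gives

$$
\sum_{I\in\mathcal D_k}\|\mathbf z(I)\|_r^r\le\varrho^r\,2^{k(1-r/2-9r/40)}=\varrho^r2^{-8k/21}.\tag{S9}
$$

### S3.B. Proof, step 2: regularity of the induced rotations

Define the ordered products and their distances from the identity,

$$
G_a(I)=\prod_{j\in I}e^{i\delta_j\mathbf n_{aj}\cdot\boldsymbol\sigma},\qquad\gamma_a(I)=\|G_a(I)-\mathbb 1\|\le2.
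$$

Induction on $j$ shows that

$$
U_{a,\le j}(\boldsymbol\phi+\boldsymbol\delta)=G_a(\{0,\dots,j\})\,U_{a,\le j}(\boldsymbol\phi).\tag{S10}
$$

Fix $a$ and drop it from the notation. Set $V(I)=|\mathbf z(I)|^r$ on single layers, and otherwise

$$
V(I)=|\mathbf z(I)|^r+2^{1/4}\big[V(I^-)+V(I^+)\big].
$$

Choose $C_0\ge1$ with $(C_0+4)2^{-1/(2r)}\le C_0$. We claim that whenever $V(I)^{1/r}\le1/C_0$,

$$
E(I):=\|G(I)-\mathbb 1-i\mathbf z(I)\cdot\boldsymbol\sigma\|\le C_0V(I)^{2/r}.\tag{S11}
$$

For a single layer this is Taylor's bound. In the inductive step, both halves inherit the smallness condition, so $\gamma(I^\pm)\le2V(I^\pm)^{1/r}$. Since $G(I)=G(I^-)G(I^+)$,

$$
E(I)\le E(I^-)+E(I^+)+\gamma(I^-)\gamma(I^+)\le(C_0+4)\big[V(I^-)+V(I^+)\big]^{2/r}\le C_0V(I)^{2/r}.
$$

This proves the claim. It follows that $\gamma(I)\le2C_0V(I)^{1/r}$ in all cases, because $\gamma\le2$ when the smallness condition fails.

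Now sum over inputs and intervals. The bound $\gamma\le2$ and Eq. (S9) give

$$
\sum_{I\in\mathcal D_k}\|\gamma(I)\|_{r'}^{r'}\le C\sum_{I\in\mathcal D_k}\|\gamma(I)\|_r^r\le C\varrho^r\sum_{l\ge0}2^{l/4-8(k+l)/21}\le C\varrho^r2^{-8k/21}.
$$

We have $r/r'=2\nu$ and $1/r-8/(21r')=289/840<7/20$. One more application of Hölder's inequality yields

$$
\sum_{I\in\mathcal D_k}\|\gamma(I)\|_{r'}\le C\varrho^{2\nu}2^{7k/20}.\tag{S12}
$$

### S3.C. Proof, step 3: transport of the interactions

Let $O_j$ be the block-diagonal matrix whose block $O_{aj}$ is the Bloch rotation of $G_a(\{0,\dots,j-1\})$. By Eq. (S10), the displaced axis is $O_{aj}\mathbf n_{aj}$, since the $j$th factor fixes $\mathbf n_{aj}$. Write $O_J$ for $O_j$ at the first layer of $J$. Then $O_{J^-}=O_J$ and

$$
\|O_{aJ^+}-O_{aJ}\|\le2\gamma_a(J^-).
$$

Start from $O_IB(I)O_I^{\mathsf T}$, and repeatedly replace each interval by its halves until single layers remain. This gives the exact identity

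$$
B(I;\boldsymbol\phi+\boldsymbol\delta)=O_IB(I)O_I^{\mathsf T}+\sum_{J\subseteq I}\Big[O_{J^+}B(J^+)O_{J^+}^{\mathsf T}-O_JB(J^+)O_J^{\mathsf T}\Big],\tag{S13}
$$

where $J$ runs over the dyadic intervals that are not single layers. Applied to $\mathbf y$ with $\|\mathbf y\|_\infty\le1$, a bracket becomes

$$
(O_{J^+}-O_J)B(J^+)O_{J^+}^{\mathsf T}\mathbf y+O_JB(J^+)(O_{J^+}-O_J)^{\mathsf T}\mathbf y.
$$

Bound the first term by Hölder's inequality and the $\infty\to p$ norm, and the second by the $r'\to2$ norm. The sum has $\|\cdot\|_2$ norm at most $2\|\gamma(J^-)\|_{r'}\mathcal N(B(J^+))$. For $I=I_0$ we have $O_I=\mathbb 1$, so Eq. (S12) gives

$$
\|B(\boldsymbol\phi+\boldsymbol\delta)-B(\boldsymbol\phi)\|_{\infty\to2}\le C\zeta\varrho^{2\nu}\sum_k2^{7k/20-9k/20}\le C\zeta\varrho^{2\nu}.
$$

This is Eq. (7).

### S3.D. Proof, step 4: conclusion

Along the flow, Eqs. (7) and (16) give

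$$
\|B(\tau)\|_{\infty\to2}\le\zeta+C\zeta[(1+\zeta)\tau]^\nu.
$$

By Eq. (S8), $\mathbb E[\zeta(1+\zeta)^\nu]\le Cw(1+w)^\nu$. Equation (13) now proves Eq. (9). Since $\|\rho\|_2\le2\|B\|_{\infty\to2}$, Grönwall's inequality applied to Eq. (15) gives

$$
\epsilon_T\le\int_0^Te^{4(T-\tau)}\|\rho(\tau)\|_2\,d\tau\le Ce^{4T}\zeta(1+\zeta)^\nu.
$$

This proves Eq. (8) for $w\le1$. For $w>1$, use $\epsilon_T\le2$.

***All training times.—*** Let $\bar e=\bar g-f$. Both $\|e\|_2$ and $\|\bar e\|_2$ are nonincreasing, so for every $T$,

$$
\epsilon_\infty\le\epsilon_T+2\|\bar e(T)\|_2.\tag{S14}
$$

Given the other phases, $g_a(0)$ is a cosine of $\phi_0$ with amplitude at most one. Hence $\mathbb P(|g_a(0)|>\cos\kappa)\le2\kappa/\pi$ for $0<\kappa<\pi/2$.

The scalar trajectory stays between $g_a(0)$ and $f_a$, so $1-\bar g_a^2\ge\min\{1-|g_a(0)|,|\bar e_a|\}$. Outside the exceptional event, $|\bar e_a|$ therefore falls below $\kappa$ within a time that depends only on $\kappa$. Thus $\mathbb E\|\bar e(T)\|_2\to0$ as $T\to\infty$, uniformly in the depth and the data. Let $w\to0$ and then $T\to\infty$ in Eq. (S14). ∎

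## S4. Converse theorem

We work on the midpoint grid with $n\ge2$. The first two steps establish that, for $M\ge M_0$,

$$
\mathbb E\|\rho(0)\|_2\ge c_0w,\tag{S15}
$$

with an absolute constant $c_0>0$.

### S4.A. Proof, step 1: the force at low density

Call a node central if $\theta_a\in[\pi/8,3\pi/8]$. At least one third of the nodes are central.

***Lemma 3.—*** Take at most three distinct nodes, labeled by $k$, within $m$ spacings of a central node. Let $X_k,Y_k,Z_k$ represent the Pauli matrices in the factors of a tensor product of irreducible representations. Suppose that the spins are at most $3$ and not all zero. Let $\Pi$ project onto the kernel of $Z_\Sigma=\sum_kZ_k$, and put $\mathsf W=\exp(i\sum_k\theta_kX_k)$. Then $\|\Pi\mathsf W\Pi\|\le1-c_m\Delta^2$.

*Proof.* We have $s_k\ge c_m$: either $m\Delta\le\pi/16$ and the nodes lie in $[\pi/16,7\pi/16]$, or Eq. (S1) gives $s_k\ge1/(8m)$. The numbers $t_k=(q_k-q_1)/\Delta$ are therefore bounded by $C_m$ and separated by $c_m$.

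Let $\psi=\Pi\psi$ be a unit vector, and put $\kappa=|(\mathbb 1-\Pi)\mathsf W\psi|$. Then

$$
\Big|\sum_k(q_kZ_k-s_kY_k)\psi\Big|=|\mathsf W^{-1}Z_\Sigma\mathsf W\psi|\le C\kappa.
$$

The $Z$ part of this vector lies in the range of $\Pi$, and the $Y$ part is orthogonal to that range. Each part thus has norm at most $C\kappa$. Consequently $Z_\Sigma$, $\sum_kt_kZ_k$, and $\sum_ks_kY_k$ are bounded operators that send $\psi$ to vectors of norm $O(\kappa/\Delta)$.

This property passes to commutators of bounded length, because $|[A,A']\psi|\le\|A\||A'\psi|+\|A'\||A\psi|$. It therefore holds for $\sum_kt_k^ls_kX_k$ and $\sum_kt_k^ls_kY_k$, $l=0,1,2$. Inverting a Vandermonde matrix gives $|X_k\psi|+|Y_k\psi|\le C_m\kappa/\Delta$ for each $k$.

In a factor of nonzero spin, $X_k^2+Y_k^2\ge\mathbb 1$. Hence $\kappa\ge c_m\Delta$, and $|\Pi\mathsf W\psi|^2=1-\kappa^2$ completes the proof. ∎

***Truncation.—*** Fix a power of two $m\ge4$. Below, $w$ is small in terms of $m$, which also makes $M\ge4/w^2$ large. Let $I$ consist of all but the last $\ell=\lceil M/m\rceil$ layers, so that $|I|\ge M/2$ and $|I|\Delta^2\ge1$. Let $\widetilde B$ be the part of $B(I)$ with $|a-b|<m$, and put

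$$
\tilde\rho_a=\sum_b\xi_b,\qquad\xi_b=\mathbf c_a^{\mathsf T}\widetilde B_{ab}\mathbf c_b\,(g_b-f_b).
$$

Applying Proposition 2 to the last layers and to the discarded bands gives

$$
\big(\mathbb E\|\rho(0)-\tilde\rho\|_2^2\big)^{1/2}\le Cw\,m^{-c}.\tag{S16}
$$

***Averaging the last layers.—*** Fix a central node $a$ and condition on the phases in $I$. This fixes $\widetilde B$. Suppose first that the $U_b$ were independent and Haar distributed. For $b\ne a$, the term $\xi_b$ is odd in $\mathbf c_b$, so all cross terms in $\mathbb E\tilde\rho_a^2$ would vanish. The Haar moments $\mathbb Eg=\mathbb Eg^3=0$, $\mathbb Eg^2=1/4$, and $\mathbb Eg^4=1/8$ would give

$$
\mathbb E\xi_b^2=\tfrac1{12}\,\mathbb E\big[(1-g^2)(g-f_b)^2\big]\,\|\widetilde B_{ab}\|_{\mathrm F}^2\ge\tfrac1{96}\|\widetilde B_{ab}\|_{\mathrm F}^2\qquad(b\ne a).
$$

Each product $\xi_b\xi_{b'}$ involves at most three unitaries and has degree at most six in each. It expands in the representations of Lemma 3 and the trivial representation. In a nontrivial one, the last $\ell$ layers average to $(\mathsf W\Pi)^\ell$, whose norm is at most $C_me^{-c_m/w^2}$. Therefore

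$$
\mathbb E\tilde\rho_a^2\ge\frac1{96}\sum_{b\ne a}\mathbb E\|\widetilde B_{ab}\|_{\mathrm F}^2-C_me^{-c_m/w^2}\sum_b\mathbb E\|\widetilde B_{ab}\|_{\mathrm F}^2.
$$

The last sum is at most $Cw^2$ by Lemma 1(ii).

For a neighbor $b=a\pm1$, each martingale increment in Eq. (S3) has squared Frobenius norm $h_{ab}^2+h_{ba}^2\ge\frac12\cot^2\Delta\ge c/\Delta^2$. Orthogonality of the increments and the bound on $\Gamma_{ab}$ give $(\mathbb E\|\widetilde B_{ab}\|_{\mathrm F}^2)^{1/2}\ge cw-Cw^2$, with constants independent of $m$.

Choose $m$ large in Eq. (S16), and then choose $w_0\le1$ small. For $w\le w_0$, we obtain $\mathbb E\|\rho(0)\|_2^2\ge cw^2$. Also $\|\rho(0)\|_2\le2\zeta$, so its fourth moment is at most $Cw^4$. The inequality $\mathbb E\xi^2\le(\mathbb E\xi)^{2/3}(\mathbb E\xi^4)^{1/3}$ for $\xi\ge0$ now proves Eq. (S15) for $w\le w_0$.

### S4.B. Proof, step 2: the force at higher density

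Let $w\ge w_0$ and take $M$ large. A fixed fraction of the nodes have $|q_a|\le1/4$; fix one of them. The shift $\phi_0\to\phi_0+\pi$ reverses every output and preserves $K$, so $\mathbb E[g_aK_{ab}]=0$. Lemma 1(ii) bounds the diagonal term of $\rho_a$, and we get

$$
\mathbb E[g_a\rho_a(0)]=\frac3M\sum_{b\ne a}\mathbb E[g_ag_bK_{ab}]+O(M^{-1/2}).\tag{S17}
$$

The trace of the Bloch rotation of $U_a$ is $\chi_a=4g_a^2-1$, so $g_ag_bK_{ab}=\nabla\chi_a\cdot\nabla\chi_b/64$. The mean of $\chi_a\chi_b$ is the trace of the $d$th power of the matrix in Eq. (S2). Differentiating both factors in $\phi_j$ inserts $\operatorname{diag}(0,4,4)$ into this trace. By cyclicity, the position of the insertion is irrelevant. Thus

$$
\mathbb E[g_ag_bK_{ab}]=\frac M{16}\Big[(T_{ab}^d)_{11}+\Big(\frac{q_a+q_b}2\Big)^d\Big].\tag{S18}
$$

Let $\lambda_+\ge\lambda_-$ be the eigenvalues of $T_{ab}$. It is a compression of an orthogonal map, so $\lambda_+\le1$ and $\lambda_-\ge\operatorname{tr}T_{ab}-1\ge-7/8$. The test vectors $(0,1)$ and $(1,\sqrt2)/\sqrt3$ give

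$$
\lambda_+\ge\max\{0,\,1-\tfrac43\sin^2(\theta_a-\theta_b)\}.
$$

Since $(T_{ab})_{11}\ge(T_{ab})_{00}$, the eigenvalue $\lambda_+$ has weight at least $1/2$ in the $11$ entry. The bracket in Eq. (S18) is therefore at least $\frac12\lambda_+^d-2(7/8)^d$.

At least $\max(1,\lfloor w\rfloor)\ge w/2$ other nodes lie within angular distance $\pi/(2w_0\sqrt M)$ of $a$. Each has $\lambda_+^d\ge c$, because $w_0$ is now an absolute constant. Using $n=w\sqrt M$, we conclude that

$$
\mathbb E|\rho_a(0)|\ge cw-Cw\sqrt M\,(7/8)^d-CM^{-1/2}.
$$

For $M\ge M_0$ this is at least a constant times $w$. Averaging over these nodes and using $\|\rho\|_2\ge\|\rho\|_1$ proves Eq. (S15) for $w\ge w_0$.

### S4.C. Proof, step 3: persistence of the force

Take $\boldsymbol\delta=\boldsymbol\phi(\tau)-\boldsymbol\phi(0)$. By Eq. (S10), $g_a$ and $\mathbf c_a$ change by at most $\gamma_a(I_0)$, and $\mathbf v_a$ changes by at most $3\gamma_a(I_0)$. Vary the three factors of $\rho_a=\mathbf c_a\cdot(B\mathbf v)_a$ in turn. Equations (7), (16), and (S12) give

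$$
\|\rho(\tau)-\rho(0)\|_2\le2\|B(\tau)-B(0)\|_{\infty\to2}+3\,\mathcal N(B(0))\|\gamma(I_0)\|_{r'}\le C\zeta[(1+\zeta)\tau]^\nu.
$$

Integrate the difference of Eqs. (15) and (2) to obtain

$$
\tau\|\rho(0)\|_2\le(1+4\tau)\epsilon_\tau+C\tau\zeta[(1+\zeta)\tau]^\nu.
$$

For $\tau\le1$, Eqs. (S8) and (S15) then give

$$
5\,\mathbb E\epsilon_\tau\ge\tau w\big(c_0-C[(1+w)\tau]^\nu\big).
$$

The choice $\tau=c_1\min(T,1)/(1+w)$, with a sufficiently small absolute constant $c_1$, proves Eq. (11). ∎

## S5. Interpolation theorem

### S5.A. Proof, step 1: uniform control of the interactions

The hypothesis implies $n\le w\sqrt M\le\sqrt M$. There are at most $4M$ dyadic intervals. Apply Lemma 1(ii) with $\lambda=C\sqrt{\log M}$, take a union bound, and sum the harmonic series in $b$. With probability at least $1-1/M$, for all $k$ and $I\in\mathcal D_k$,

$$
\max_a\sum_b\|B_{ab}(I;0)\|\le\Xi_0\,2^{-k/2},\qquad\Xi_0=Cw(\log M)^{3/2}.\tag{S19}
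$$

On this event, define the continuous functions of $T$

$$
\Lambda=\max_a\int_0^T|\mathbf v_a|\,d\tau,\qquad\Xi=\max_{k,\;I\in\mathcal D_k,\;a}2^{k/2}\sum_b\sup_{\tau\le T}\|B_{ab}(I;\tau)\|.
$$

***Bound on $\Xi$.—*** Differentiate Eq. (S10) along the flow. The derivative of $G_a(I)$ has norm $|\sum_{j\in I}\phi_j'\mathbf n_{aj}(\tau)|$. By Eq. (14), for $I\in\mathcal D_k$ and $\tau\le T$,

$$
\gamma_a(I)\le\Lambda\big(2^{1-k}+\Xi\,2^{-k/2}\big).
$$

In Eq. (S13), the $ab$ block of each bracket has norm at most $2[\gamma_a(J^-)+\gamma_b(J^-)]\,\|B_{ab}(J^+;0)\|$. After summing over $b$ with Eq. (S19), the intervals $J$ at level $l\ge k$ contribute at most

$$
C\,2^{l-k}\Lambda\big(2^{-l}+\Xi\,2^{-l/2}\big)\,\Xi_0\,2^{-l/2}.
$$

There are $O(\log M)$ levels. Hence

$$
\Xi\le\Xi_0\big[1+C\Lambda(1+\Xi\log M)\big].\tag{S20}
$$

***Bound on $\Lambda$.—*** The angle $\vartheta_a=\arccos g_a$ is the distance of $U_a$ from the identity on the unit three-sphere. By Eq. (14), $U_a$ moves with speed $|\mathbf v_a+(B\mathbf v)_a|$. Where $\mathbf c_a\ne0$,

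$$
\vartheta_a'=e_a|\mathbf c_a|+\frac{\mathbf c_a}{|\mathbf c_a|}\cdot(B\mathbf v)_a.
$$

The first term has magnitude $|\mathbf v_a|$ and points toward $\arccos f_a$. Where $\mathbf c_a=0$ or $e_a=0$, we have $\mathbf v_a=0$, and the speed bound applies. For almost every $\tau$, therefore,

$$
\frac d{d\tau}|\vartheta_a-\arccos f_a|\le-|\mathbf v_a|+|(B\mathbf v)_a|.
$$

Integration gives

$$
\Lambda\le\pi+\Xi\Lambda.\tag{S21}
$$

***Closing the estimates.—*** As long as $\Xi\log M\le1/2$, Eq. (S21) gives $\Lambda\le2\pi$, and Eq. (S20) gives $\Xi\le C\Xi_0$. If the constant in the hypothesis is small enough, then $C\Xi_0\log M<1/2$. By continuity, these bounds hold for every $T$. Equation (13) now proves Eq. (10).

### S5.B. Proof, step 2: convergence to an exact fit

Since $|\phi_j'|\le(3/M)\sum_b|\mathbf v_b|$ and $\Lambda\le2\pi$, the trajectory has finite length. It converges to a critical point $\boldsymbol\phi_\infty$.

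Schur's test gives $\|B\|\le1/2$ along the trajectory and at its limit. The frame Gram matrix $(M/3)(\mathbb 1+B)$ is thus positive definite, and the map

$$
\boldsymbol\delta\mapsto\Big(\sum_j\delta_j\mathbf n_{aj}\Big)_a
$$

is onto $\mathbb R^{3n}$. Criticality means that $\sum_b\mathbf n_{bj}\cdot\mathbf v_b=0$ for every $j$. It therefore forces $e_b\mathbf c_b=0$ for every $b$.

Suppose that $e_a\ne0$ for some $a$. Then $g_a=\pm1$ and $e_ag_a=|e_a|$. Choose $\boldsymbol\delta$ with $\sum_j\delta_j\mathbf n_{bj}=\delta_{ab}\hat z$ for all $b$. Every output has zero first derivative in this direction. If $e_b\ne0$, then $g_b=\pm(1-|\mathbf c_b|^2)^{1/2}$ near the limit point, so its second derivative is $-g_b\delta_{ab}$. The second derivative of $L$ is therefore $-|e_a|/n<0$.

For a $C^1$ map of a manifold with everywhere invertible differential, the points that converge to a fixed point with an eigenvalue of modulus greater than one form a null set [17]. Apply this to the time-one map of the gradient flow on the phase torus. Its differential at $\boldsymbol\phi_\infty$ is $\exp(-\nabla^2L)$, which has such an eigenvalue. Thus, almost surely on the event (S19), all residuals vanish at $\boldsymbol\phi_\infty$.

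Finally,

$$
L'=-\frac1n\mathbf v^{\mathsf T}(\mathbb 1+B)\mathbf v\le-\min_a(1-g_a^2)\,L.
$$

The rate on the right converges to $1-\max_af_a^2$. The loss therefore eventually decays exponentially when $\max_a|f_a|<1$. ∎
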